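\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
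\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Log-concavity of Speyer's $g$-polynomial]{Log-concavity of Speyer's $g$-polynomial in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Log-concavity of a matroid invariant often reflects the fact that its coefficients are the multidegrees of an irreducible variety. The coefficients of Speyer's \(g\)-polynomial are given instead by Euler characteristics, and even their nonnegativity has only recently been established for all matroids.

We prove that the coefficients of \(g_M(t)\) form a log-concave sequence with no internal zeros for every matroid \(M\) realizable over a field of characteristic zero. This includes all graphic matroids, transversal matroids and positroids.

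The proof expresses the nonlinear coefficients as the multidegrees of an effective cycle, formed by the kernels of the Hessians of master functions, and classifies the components of this cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Speyer's \(g\)-polynomial measures how finely the base polytope of a matroid can be cut into smaller matroid polytopes. It was introduced in \cite{Spe09} for realizable matroids, in order to bound the face numbers of tropical linear spaces, and was extended to all matroids by Fink and Speyer \cite{FS12}. For a matroid \(M\) of rank \(r\) without loops or coloops, we write
\[
   g_M(t)=g_1t+g_2t^2+\cdots+g_rt^r .
\]
The linear coefficient is Crapo's beta invariant. The other coefficients are defined through the \(K\)-theory of the Grassmannian, and their signs are not apparent from the definition.

Speyer proved that \(g_i\ge0\) in characteristic zero by means of Kawamata--Viehweg vanishing. For arbitrary matroids, nonnegativity is now known through the work of Fink--Shaw--Speyer \cite{FSS}, Berget--Fink \cite{BF} and Eur--Fink--Larson \cite{EFL}; see also \cite{Pos}. Much less is known about the shape of the sequence \((g_i)\). For uniform matroids there is a product formula, and \(g_M\) has only real zeros; see \cite{Zhao} and the references there. This does not persist, since the graph \(K_4\) has
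\[
   g_{M(K_4)}(t)=2t+2t^2+t^3 .
\]
It is then natural to ask whether the \(g\)-polynomial shares the log-concavity of the characteristic polynomial \cite{Huh12,AHK} and of the \(h\)-vector of the broken circuit complex \cite{ADH}. To our knowledge, even unimodality was not known for graphic matroids. We answer the question in characteristic zero.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let \(M\) be a matroid without loops or coloops that is realizable over a field of characteristic zero. Then
\[
   g_i^2\ge g_{i-1}\,g_{i+1}\qquad\text{for all }1<i<r,
\]
and the sequence \(g_1,\ldots,g_r\) has no internal zeros. In particular, it is unimodal.
\end{mainthm}

The closest earlier result is due to Berget--Eur--Spink--Tseng \cite{BEST}. Suppose that \(M\) is connected. Let \(W\) be the wonderful variety of a realization, of dimension \(d=r-1\), with logarithmic tangent bundle \(\cT\), tautological quotient bundle \(\cQ\) and hyperplane class \(\alpha\). Proving a formula conjectured in \cite{LRS}, they showed that
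\begin{equation}\label{eq:intro}
   g_{k+1}=\int_W c_{d-k}(\cT^\vee)\left[\frac{c(\cQ)}{1+\alpha}\right]_k .
\end{equation}
Without the denominator, these numbers would be log-concave by \cite[\S9]{BEST}. With it, they are alternating sums, and \(c(\cQ)/(1+\alpha)\) is in general not the total Chern class of a nef bundle. For instance, its degree one part is negative on a boundary curve whenever some flat of corank two lies in exactly two hyperplanes of \(M\).

We deal with the denominator by interpreting it as an excess intersection. A linear relation among the hyperplanes determines a Hessian form on \(\cT\), and \eqref{eq:intro} computes the virtual multidegrees of the variety of kernel vectors of this form. That variety can have components of excess dimension, as well as components in the boundary of \(W\). We show that none of these contributes, and we classify the components that do.

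\begin{mainthm}[Corollary~\ref{cor:irreducible}]\label{thm:B}
Let \(L\subseteq\C^E\) realize a \(3\)-connected, non-uniform matroid on \(n\) elements. Suppose that no rescaling of the coordinates makes \(L\) equal to \(L^\perp\). Then there are an irreducible subvariety \(Y\subseteq\PP^{n-2}\times\PP^{n-1}\) of dimension \(n-3\) and an integer \(m>0\) such that
\[
   g_{k+1}=m\int_Y\eta^{k-1}\delta^{n-2-k}\qquad(1\le k\le r-1),
\]
where \(\eta\) and \(\delta\) are the two hyperplane classes.
\end{mainthm}

Theorem~\ref{thm:B} rests on two outside inputs. One is the theorem of Denham--Schulze--Walther \cite{DSW} that the singular locus of a configuration hypersurface is irreducible when the matroid is \(3\)-connected. The other is the linear analogue of Kneser's addition theorem, due to Mirandola--Z\'emor \cite{MZ}. Once Theorem~\ref{thm:B} is known, the Khovanskii--Teissier inequalities apply as in Huh's work \cite{Huh12}. Two cases need separate arguments: the inequality \(g_2^2\ge g_1g_3\), and self-dual realizations, for which the cycle has one extra component.

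Our method needs a realization and uses generic smoothness. We do not settle the question for matroids that are not realizable in characteristic zero.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the facts we need about products of subspaces, tautological bundles and the \(g\)-polynomial. Section~\ref{sec:cycle} constructs the kernel cycle and proves that it computes \(g_2,\ldots,g_r\). Section~\ref{sec:classification} classifies its components. Section~\ref{sec:logconcave} proves log-concavity and gives an application to matroid subdivisions.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(E\) is a set of size \(n\), and \(V=\C^E\) is a ring under coordinatewise multiplication, with the pairing \(\langle a,b\rangle=\sum_ea_eb_e\). The indicator vector of \(S\subseteq E\) is \(\one_S\), and \(\one=\one_E\). We use the matroid terminology of \cite{Oxley}.

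\subsection{Products of subspaces}

For a subspace \(A\subseteq V\), let \(A^\circ\) be the set of vectors in \(A\) with no zero coordinate. Let \(A|_S\subseteq\C^S\) be the projection of \(A\), and let \(A^S\) be the space of vectors of \(A\) that vanish on \(S\), regarded as a subspace of \(\C^{E\setminus S}\). The matroid of \(A\) has rank function \(S\mapsto\dim A|_S\). The spaces \(A|_S\), \(A^S\) and \(A^\perp\) realize its restriction, contraction and dual, and
\[
   (A|_{E\setminus S})^\perp=(A^\perp)^S .
\]
A set \(S\) is a \emph{separator} of \(A\) if \(\one_SA\subseteq A\). We call \(A\) \emph{connected} if its only separators are \(\emptyset\) and \(E\). A connected matroid is \emph{\(3\)-connected} if the function
\[
   \lambda(S)=\rk(S)+\rk^*(S)-|S|=\lambda(E\setminus S)
\]
is at least \(2\) whenever \(S\) and \(E\setminus S\) both have at least two elements.

We write \(AB\) for the span of the products \(ab\) with \(a\in A\) and \(b\in B\). A subalgebra of \(V\), not necessarily containing \(\one\), is spanned by the indicator vectors of pairwise disjoint nonempty sets, which we call its \emph{blocks}. In particular, there are finitely many subalgebras.

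The next lemma is a variant of the description of degenerate Hadamard products of two linear spaces by partitions; compare \cite{Bernstein}.

\begin{lemma}[Block lemma]\label{lem:block}
Let \(A\) and \(B\subseteq P\) be subspaces of \(V\) with \(A^\circ\) and \(P^\circ\) nonempty. Let \((x,y)\in A\times P\) be general, let \(I=x^{-1}A\cap y^{-1}B\), and let \(\cA\) be the subalgebra generated by \(I\). Then
\[
   \cA=\cA_1+\cA_2,\qquad\text{where }\cA_1=\cA\cap x^{-1}A,\quad \cA_2=\cA\cap y^{-1}B .
\]
\end{lemma}

\begin{proof}
Both \(\dim I\) and \(\cA\) are constant on a dense open subset of \(A\times P\). Let \(a\in\cA_1\). For small \(s\), the pair \(((\one+sa)x,y)\) lies in this open set, and its intersection space is \((\one+sa)^{-1}\cA_1\cap\cA_2\). Since the dimension is constant, every \(i\in I\) extends to a holomorphic arc \(i(s)\in\cA_2\) with \((\one+sa)i(s)\in\cA_1\). Differentiating at \(s=0\) gives \(ai\in\cA_1+\cA_2\). The same holds for \(a\in\cA_2\), by replacing \(y\) with \((\one+sa)y\in P\). Thus \(\cA_1+\cA_2\) contains \(I\) and is stable under multiplication by \(I\), so it equals \(\cA\).
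\end{proof}

\begin{lemma}[Kneser's inequality, \cite{MZ}]\label{lem:kneser}
If \(A^\circ\) and \(B^\circ\) are nonempty and \(AB\) is connected, then
\[
   \dim AB\ge\dim A+\dim B-1 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:block} with \(P=B\). For each block \(S\) of \(\cA\) and general \((x,y)\), we get \(\one_Sxy\in yA+xB\subseteq AB\). Hence \(S\) is a separator of \(AB\), and so \(I=\cA=\C\one\). Therefore \(yA+xB\) has dimension \(\dim A+\dim B-1\).
\end{proof}

\subsection{The wonderful variety and its tautological bundles}

Let \(L\subseteq V\) be a subspace of dimension \(r=d+1\) with \(L^\circ\neq\emptyset\), realizing the matroid \(M\). The wonderful variety \(W=W_L\) is the closure of \(U=\PP(L^\circ)\) in the permutohedral variety \(X_E\). It is smooth and projective of dimension \(d\) \cite{DCP}. Let \(\alpha\) be the pullback of the hyperplane class under \(W\to\PP(L)\).

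By \cite{BEST}, there is a subbundle \(\cS\subseteq V\otimes\OO\) on \(X_E\) whose fiber at a point \([x]\) of the torus is \(x^{-1}L\). Let \(\cQ\) be the quotient, so that \(\cQ^\vee=\cS^\perp\) has fiber \(xL^\perp\). The variety \(W\) is the zero scheme of the regular section of \(\cQ\) induced by \(\one\). On \(W\), the bundle \(\cT=\cS/\C\one\) is the logarithmic tangent bundle, and
\begin{equation}\label{eq:sequence}
   0\longrightarrow\cT\longrightarrow(V/\C\one)\otimes\OO\longrightarrow\cQ\longrightarrow0
\end{equation}
is exact. The boundary \(W\setminus U\) is the union of divisors
\[
   D_F\simeq W_{L|_F}\times W_{L^F}
\]
indexed by the nonempty proper flats \(F\). On \(D_F\), the subbundle \(\cS\subseteq(\C^F\oplus\C^{E\setminus F})\otimes\OO\) is the direct sum of the corresponding subbundles of the two factors.

If \(M\) is connected, the map \(p\mapsto\cS_p\) from \(W\) to the Grassmannian is injective on \(U\), because only scalars stabilize \(L\). Hence \(c_1(\cQ)=c_1(\cT^\vee)\) has positive degree on every irreducible curve that meets \(U\).

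\subsection{The \(g\)-polynomial}\label{subsec:g}

We use the following properties, for matroids without loops or coloops \cite{Spe09,FS12}. The linear coefficient \(g_1\) is the beta invariant \(\beta(M)\). For direct sums and \(2\)-sums,
\begin{equation}\label{eq:sums}
   g_{M_1\oplus M_2}=g_{M_1}g_{M_2},\qquad g_{M_1\oplus_2M_2}=t^{-1}g_{M_1}g_{M_2}.
\end{equation}
For the uniform matroid \(U_{r,n}\), the nonzero coefficients are
\begin{equation}\label{eq:uniform}
   g_i=\frac{(n-i-1)!}{(r-i)!\,(n-r-i)!\,(i-1)!},\qquad1\le i\le\min(r,n-r).
\end{equation}

Now let \(M\) be connected and realized by \(L\). The description of \(g_M\) in \cite[\S6]{FS12} reads
\[
   \sum_{p,q}\chi\bigl(X_E,\wedge^p\cS\otimes\wedge^q\cQ^\vee\bigr)u^pv^q=-g_M(uv-1).
\]
Setting \(v=-1\) and using the Koszul resolution of \(\OO_W\), we obtain
\begin{equation}\label{eq:genus}
   \sum_p(-s)^p\chi(W,\wedge^p\cT)=\sum_{k=0}^dg_{k+1}(s-1)^k .
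\end{equation}
The formula of \cite[\S10]{BEST} is
\[
   g_M(t)=-\sum_i(-t)^i\int_W\frac{c_{r-i}(\cS^\vee)\,c(\cQ^\vee)}{1-\alpha}.
\]
Since \(c(\cS^\vee)=c(\cT^\vee)\) on \(W\), comparing coefficients gives \eqref{eq:intro}, that is,
\begin{equation}\label{eq:chern}
   g_{k+1}=\sum_{i=0}^k\int_W c_{d-k}(\cT^\vee)\,c_{k-i}(\cQ)\,(-\alpha)^i .
\end{equation}

\subsection{Configuration forms and the Hodge index theorem}

For \(w\in V\), the \emph{configuration form} on \(L\) is the symmetric bilinear form
\[
   q_w(l,l')=\langle w,ll'\rangle .
\]
Its determinant defines the configuration hypersurface. By a theorem of Patterson \cite{Patterson}, the singular locus of this hypersurface is the set \(\Delta\subseteq V\) where \(q_w\) has corank at least two.

\begin{theorem}[{\cite[Main Theorem]{DSW}}]\label{thm:DSW}
If \(M\) is \(3\)-connected of rank at least two, then \(\Delta\) is irreducible of codimension three in \(V\).
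\end{theorem}

We also use two standard consequences of the Hodge index theorem. First, the multidegrees of an irreducible subvariety of a product of two projective spaces form a nonnegative log-concave sequence with no internal zeros \cite[Theorem~21]{Huh12}. Second, let \(Y\) be an irreducible projective variety and let \(\sigma\) be a product of \(\dim Y-2\) nef classes. Then for a nef class \(\delta\) and any \(\Q\)-divisor class \(\theta\),
\begin{equation}\label{eq:hodge}
   \Bigl(\int_Y\delta\theta\sigma\Bigr)^2\ge\int_Y\delta^2\sigma\cdot\int_Y\theta^2\sigma .
\end{equation}

\section{The kernel cycle of an arrangement}\label{sec:cycle}

The purpose of this section is to rewrite the alternating sum \eqref{eq:chern} as a multidegree of an effective cycle. We fix a countable algebraically closed field \(\Bbbk\subseteq\C\) over which \(L\) is defined. A \emph{generic} point of a variety defined over \(\Bbbk\) is one that lies in no proper subvariety defined over \(\Bbbk\).

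\subsection{A top Chern class}\label{subsec:top}

Let \(M\) be connected with \(2\le r\le n-2\). With \(\PP\) denoting the bundle of lines, put
\[
   \cX=\PP(\cT)\times_W\PP(\cQ^\vee).
\]
This is a smooth projective variety of dimension \(n+d-3\). Its points are triples \((p,[z],[u])\) with \(z\in\cS_p\) and \(u\in\cS_p^\perp\). Let
\[
   f:\cX\longrightarrow\PP(V/\C\one)\times\PP(V),\qquad(p,[z],[u])\longmapsto([z],[u]),
\]
and let \(\eta\) and \(\delta\) be the pullbacks of the two hyperplane classes.

Let \(\cN=(L\otimes\OO)/\OO(-\alpha)\), a bundle of rank \(d\) on \(W\), and fix a generic \(y\in L^\perp\). Consider the pairing \((z,l)\mapsto\langle zy,l\rangle\) on \(\cS\times L\). It vanishes for \(z=\one\). Over a point \([x]\in U\) it also vanishes for \(l=x\), because \(zx\in L\). By continuity, it defines a map
\begin{equation}\label{eq:hessian}
   H_y:\cT\longrightarrow\cN^\vee
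\end{equation}
on all of \(W\), and hence a section of \(\cE=\cN^\vee\otimes\OO(\eta)\) on \(\cX\). Let \(Z\) be the zero scheme of this section. As a set,
\[
   Z=\{(p,[z],[u])\in\cX: zy\in L^\perp\}.
\]

Up to sign, \(H_y\) at \([x]\in U\) is the Hessian of the master function \(\sum_ev_e\log l_e\), with weights \(v=xy\), at its critical point \(l=x\). Degenerate critical points of this kind are studied in \cite{KKT}.

\begin{lemma}\label{lem:virtual}
For \(1\le k\le d\),
\[
   g_{k+1}=\int_{\cX}c_d(\cE)\,\eta^{k-1}\delta^{n-2-k}.
\]
\end{lemma}

\begin{proof}
We have \(c(\cN^\vee)=1/(1+\alpha)\), so \(c_d(\cE)=\sum_{i=0}^d(-\alpha)^i\eta^{d-i}\). By \eqref{eq:sequence}, the class \(\eta^{d-1+j}\) pushes forward from \(\PP(\cT)\) to \(c_j(\cQ)\). The class \(\delta^{n-r-1+j}\) pushes forward from \(\PP(\cQ^\vee)\) to \(c_j(\cT^\vee)\). Since \(n-2-k=(n-r-1)+(d-k)\), the integral equals the right side of \eqref{eq:chern}.
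\end{proof}

The expected dimension of \(Z\) is \(n-3\). It can be exceeded even for \(3\)-connected graphs.

\begin{example}\label{ex:K3m}
Let \(L\) be the space of potential differences on \(K_{3,m}\), so \(r=m+2\). Take \(x\) from a potential that is constant on the side with three vertices, and take \(z\) constant on the star of each of the other \(m\) vertices. Then \(zx\in L\), and \(zy\in L^\perp\) imposes only two conditions. This family of pairs \((x,z)\) has dimension \(2m-2\). The expected dimension is \(r+1=m+3\), so \(Z\) has excess dimension when \(m\ge6\).
\end{example}

We will see that every such component has small image under \(f\).

\subsection{The estimate on the arrangement complement}

For the induction in the next subsection, we let \(y\) vary in a larger space. Let \(L\) be connected with \(n\ge2\), and let \(\Pi\supseteq L^\perp\) be a subspace of \(V\). Set
\[
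   \cR(L,\Pi)=\{(x,y,z)\in L^\circ\times\Pi^\circ\times V: zx\in L,\ zy\in L^\perp\},
\]
and for \(z\in V\) put
\[
   A_z=L\cap z^{-1}L,\qquad B_z=L^\perp\cap z^{-1}L^\perp .
\]
Here \(z^{-1}L\) denotes the preimage of \(L\) under multiplication by \(z\). Let \(\cR_1\) be an irreducible component of \(\cR(L,\Pi)\) that dominates \(\Pi\). For a general point \((x,y,z)\in\cR_1\) and a general \(y'\in L^\perp\), define
\begin{equation}\label{eq:Iiota}
   I=x^{-1}A_z\cap y^{-1}B_z,\qquad\iota=\dim\bigl(x^{-1}A_z\cap y'^{-1}L^\perp\bigr)\ge1 .
\end{equation}

\begin{proposition}\label{prop:interior}
We have \(\dim\cR_1\le r+\dim\Pi+\dim I\). Moreover, \(\dim I<\iota\) unless \(\Pi=L^\perp\) and \(\dim I=\iota=1\).
\end{proposition}

\begin{proof}
In the coordinates \(x\), \(x'=zx\) and \(y\), the set \(\cR(L,\Pi)\) is the zero fiber of
\[
   L^\circ\times L\times\Pi^\circ\longrightarrow V/L^\perp=L^\vee,\qquad(x,x',y)\longmapsto yx'/x .
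\]
A vector \(ax\in L\) annihilates the image of the differential if and only if
\[
   ay\in L^\perp,\qquad azy\in L^\perp,\qquad azx\in\Pi^\perp .
\]
Since \(\Pi^\perp\subseteq L\), these conditions imply \(a\in I\). This bounds the tangent space and proves the first claim.

The fiber of \(\cR(L,\Pi)\) over \(z\) is \(A_z^\circ\times P^\circ\), where \(P=\Pi\cap z^{-1}L^\perp\) contains \(B_z\). This fiber is irreducible and contains a general point of \(\cR_1\), so it lies in \(\cR_1\). Hence Lemma~\ref{lem:block} applies to \(A_z\) and \(B_z\subseteq P\). Let \(\cA=\cA_1+\cA_2\) be as in that lemma. The algebra \(\cA\) is constant on a dense open subset of \(\cR_1\), and
\[
   \dim I=\dim\cA_1+\dim\cA_2-\dim\cA .
\]
For \(v\in\Pi\), put \(\cB(v)=\{a\in\cA: av\in L^\perp\}\). Then \(\cA_2\subseteq\cB(y)\). Since \(y\) is general in \(\Pi\), we have \(\dim\cB(y')\ge\dim\cB(y)\). Therefore
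\[
   \iota\ge\dim\bigl(\cA_1\cap\cB(y')\bigr)\ge\dim I+\dim\cB(y)-\dim\cA_2 .
\]

Suppose that \(\dim I\ge\iota\). Then \(I\ne0\), and \(\cB(y)=\cA_2\) at all general points of \(\cR_1\). In other words, \(azy\in L^\perp\) for every \(a\in\cB(y)\). For \(i\in I\) and small \(s\), the point \((x,y,z+si)\) is again a general point of \(\cR_1\). Subtracting the two conditions gives \(aiy\in L^\perp\) for every \(a\in\cB(y)\). Thus \(\cB(y)\) contains \(I\) and is stable under multiplication by \(I\), so \(\cB(y)=\cA\).

It follows that \(\one_S\Pi\subseteq L^\perp\) for every block \(S\) of \(\cA\). Since \(L^\perp\subseteq\Pi\), each block is a separator, and so equals \(E\). Hence \(\Pi=L^\perp\) and \(I=\C\one\), and then \(\iota=1\).
\end{proof}

\begin{corollary}\label{cor:interior}
For general \(y\in\Pi\), the set
\[
   \{(z,xy'):(x,y,z)\in\cR_1,\ y'\in L^\perp\}\subseteq V\times V
\]
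has dimension at most \(n\). If its dimension is \(n\), then \(\Pi=L^\perp\), \(\dim I=\iota=1\) and \(\dim\cR_1=n+1\).
\end{corollary}

\begin{proof}
For fixed general \(z\), the vector \(x\) runs through \(A_z^\circ\). By generic smoothness, the products \(xy'\) sweep out a set of dimension
\[
   \dim(y'A_z+xL^\perp)=\dim A_z+n-r-\iota .
\]
The set in question therefore has dimension
\[
   (\dim\cR_1-\dim\Pi)+n-r-\iota\le n+\dim I-\iota,
\]
and Proposition~\ref{prop:interior} applies.
\end{proof}

\subsection{The estimate on the boundary}

For any \(L\) with \(L^\circ\ne\emptyset\), define closed subsets of \(V\times V\) by
\[
   \cY(L)=\bigcup_{p\in W}\cS_p\times\cS_p^\perp,\qquad
   \partial\cY(L)=\bigcup_{p\in W\setminus U}\cS_p\times\cS_p^\perp .
\]
Let \(\cY(L,y)\) and \(\partial\cY(L,y)\) be their subsets defined by the condition \(zy\in L^\perp\).

\begin{proposition}\label{prop:boundary}
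Let \(\Pi\supseteq L^\perp\) be a subspace with \(\Pi^\circ\neq\emptyset\), and let \(y\in\Pi\) be general. Then \(\dim\cY(L,y)\le n\), and the inequality is strict if \(\Pi\ne L^\perp\). If \(L\) is connected, then \(\dim\partial\cY(L,y)\le n-1\).
\end{proposition}

\begin{proof}
We use induction on \(n\). If \(n=1\), then \(L^\perp=0\) and \(\cY(L,y)\) is a point.

If \(L\) is disconnected, then \(\cY(L,y)\) is the product of the corresponding sets for the components \(E_i\). Each \(y|_{E_i}\) is general in \(\Pi|_{E_i}\). If \(\Pi\neq L^\perp\), then \(\Pi|_{E_i}\ne(L|_{E_i})^\perp\) for some \(i\). So the claim follows by induction.

Let \(L\) be connected with \(n\ge2\). By Corollary~\ref{cor:interior}, it remains to bound \(\partial\cY(L,y)\). The divisor \(D_F\) contributes the intersection of the cone \(\cY(L|_F)\times\cY(L^F)\) with the linear subspace \(\{z\in y^{-1}L^\perp\}\). The cone is invariant under multiplying the coordinates of \(z\) in \(F\) by a scalar \(s\ne0\). As \(s\to0\), the same operation degenerates \(L^\perp\) to \((L|_F)^\perp\oplus(L^F)^\perp\). By semicontinuity of fiber dimension, applied to the projectivized cones, the contribution has dimension at most
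\[
   \dim\cY(L|_F,\,y|_F)+\dim\cY(L^F,\,y|_{E\setminus F}).
\]
The vector \(y|_F\) is general in \(\Pi|_F\). This space contains \(L^\perp|_F\), which strictly contains \((L|_F)^\perp\) because \(F\) is not a separator. By induction, the sum is at most \((|F|-1)+(n-|F|)\).
\end{proof}

We return to the setting of Section~\ref{subsec:top}, and write \(\cR=\cR(L,L^\perp)\).

\begin{definition}\label{def:essential}
A component \(\cR_1\) of \(\cR\) is \emph{essential} if it dominates \(L^\perp\), has dimension \(n+1\), and satisfies \(z\notin\C\one\) and \(\dim I=\iota=1\) at a general point. An irreducible component \(Y\) of \(Z\) is \emph{visible} if \(\dim f(Y)\ge n-3\).
\end{definition}

The components of \(Z\) that meet the preimage of \(U\) correspond to the components of the fiber \(\cR_y\) on which \(z\) is not constant. The correspondence sends \((x,y,z)\) to the points \(([x],[z],[xy'])\) with \(y'\in L^\perp\setminus\{0\}\).

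\begin{theorem}[The kernel cycle]\label{thm:cycle}
Every visible component of \(Z\) has dimension \(n-3\) and comes from an essential component of \(\cR\). If \(Y_1,\ldots,Y_N\) are the visible components and \(m_j\) is the multiplicity of \(Z\) along \(Y_j\), then
\[
   g_{k+1}=\sum_{j=1}^Nm_j\int_{Y_j}\eta^{k-1}\delta^{n-2-k}\qquad(1\le k\le d).
\]
Visible components that come from the same essential component have the same multiplicity and the same intersection numbers.
\end{theorem}

\begin{proof}
For a component \(Y\) of \(Z\), the preimage of \(f(Y)\) in \((V\setminus\C\one)\times(V\setminus0)\) has dimension \(\dim f(Y)+3\) and lies in \(\cY(L,y)\). By Proposition~\ref{prop:boundary}, a visible component does not lie over the boundary. By Corollary~\ref{cor:interior}, it comes from an essential component. Its dimension is then \((r+1)+(n-r)-4=n-3\). Here we subtract one for the scaling of \(x\), one for that of \(y'\), and two for the affine transformations of \(z\).

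By \cite[Proposition~14.1]{Fulton}, the class \(c_d(\cE)\) is represented by a cycle on \(Z\). This cycle is the sum of \(\sum_jm_j[Y_j]\) and a cycle supported on the components that are not visible. The latter pushes forward to zero under \(f\). Lemma~\ref{lem:virtual} now gives the formula.

Finally, an essential component is defined over \(\Bbbk\), so its fiber over the generic point \(y\) is irreducible over \(\Bbbk(y)\). The components of this fiber are therefore permuted transitively by \(\operatorname{Aut}(\C/\Bbbk(y))\). This group preserves \(Z\), \(\eta\) and \(\delta\).
\end{proof}

\section{Classification of the essential components}\label{sec:classification}

In this section \(M\) is \(3\)-connected, \(\cR_1\) is an essential component, and \((x,y,z)\) is a general point of \(\cR_1\). Put
\[
   w=y/x,\qquad x'=zx,\qquad L_w=w^{-1}L^\perp,\qquad K=L\cap L_w,\qquad c=\dim K .
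\]
The space \(K\) is the radical of the configuration form \(q_w\). In the coordinates \((w,x,x')\), the equations of \(\cR\) say exactly that \(x,x'\in K\). Hence \(c\ge2\), and the fiber of \(\cR_1\) over \(w\) is \(K^\circ\times K\). Let \(\Xi\subseteq V\) be the closure of the image of \(\cR_1\) under \((x,y,z)\mapsto w\). It determines \(\cR_1\), and
\[
   \dim\Xi=n+1-2c .
\]

\begin{theorem}\label{thm:classification}
One of the following holds:
\begin{enumerate}
\item \(c=2\) and \(\Xi=\Delta\);
\item \(n=2r\) and \(wL=L^\perp\);
\item \(M\) is uniform.
\end{enumerate}
\end{theorem}

If \(c=2\), then \(\Xi\subseteq\Delta\) has dimension \(n-3\), and Theorem~\ref{thm:DSW} gives (1). For \(c\ge3\) we study the space \(C=KK\), which turns out to be the conormal space of \(\Xi\).

\subsection{The conormal space}

\begin{lemma}\label{lem:conormal}
The following statements hold.
\begin{enumerate}
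\item \(K\cap z^{-1}K=\C x\).
\item \(C=xK+x'K\) has dimension \(2c-1\), and \(T_w\Xi=C^\perp\).
\item Let \(S\subseteq E\). If \(k\in K\) vanishes on \(S\), and \(l\in L\) agrees outside \(S\) with a vector of \(L_w\), then \(kl\in C\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(k,zk\in K\), then \(k\in A_z\) and \(wk\in B_z\), so \(k/x\in I=\C\one\). This proves (1), and it shows that \(\dim(xK+x'K)=2c-1\).

Let \(S\), \(k\) and \(l\) be as in (3), and let \(l^*\in L_w\) agree with \(l\) outside \(S\). Near the general point \(w\), the variety \(\Xi\) is smooth and \(\dim K^S\) is constant on it. So for each \(\dot w\in T_w\Xi\) there is \(\dot k\in L\), vanishing on \(S\), with \(\dot wk+w\dot k\in L^\perp\). Pairing with \(l\) gives
\[
   \langle\dot w,kl\rangle=-\langle\dot k,wl\rangle=-\langle\dot k,wl^*\rangle=0 .
\]
For \(S=\emptyset\), this says that \(C\subseteq(T_w\Xi)^\perp\), a space of dimension \(2c-1\). Statement (2) follows, and then the displayed equation proves (3).
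\end{proof}

For a nonempty set \(S\), Lemma~\ref{lem:conormal}(2) gives \(C|_S=(xK+x'K)|_S\), and hence
\begin{equation}\label{eq:count}
   \dim C|_S\le2\dim K|_S-1 .
\end{equation}
We call \(S\) \emph{rigid} if equality holds. Equivalently, the only \(k\in K|_S\) with \(zk\in K|_S\) are the multiples of \(x|_S\). We use three properties.
\begin{enumerate}
\item[(R1)] The union of two rigid sets that meet is rigid. This follows from the second description, since \(x\) has no zero coordinate.
\item[(R2)] The closure of a rigid set in the matroid of \(K\) is rigid, by \eqref{eq:count}.
\item[(R3)] If \(C|_S\) is connected, then \(S\) is rigid, by Lemma~\ref{lem:kneser}.
\end{enumerate}

\subsection{The matroid of the conormal space}

\begin{lemma}\label{lem:connected}
The space \(C\) is connected.
\end{lemma}

\begin{proof}
Suppose that \(C\) has connected components \(E_1,\ldots,E_m\) with \(m\ge2\). The partition is constant on a dense open subset of \(\cR_1\). Put \(K_i=K|_{E_i}\), \(c_i=\dim K_i\) and \(\widehat K=\bigoplus_iK_i\). By (R3), we have \(\sum_i(2c_i-1)=2c-1\), so \(K\) has codimension \((m-1)/2\) in \(\widehat K\). For \(i\ne j\), inequality \eqref{eq:count} for \(E_i\cup E_j\) forces \(\dim K|_{E_i\cup E_j}=c_i+c_j\). Thus the vectors of \(K\) that vanish on \(E_j\) restrict onto all of \(K_i\).

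We claim that
\begin{equation}\label{eq:transverse}
   \widehat K=(\widehat K\cap L)+(\widehat K\cap L_w).
\end{equation}
Fix \(k\in K\). For every \(k'\in K\) we have \(\one_{E_j}kk'\in C\), and \(w\in C^\perp\). So \(\one_{E_j}k\) is orthogonal to \(wK=(L+L_w)^\perp\), and we may write
\[
   \one_{E_j}k=l_j+l_j^*,\qquad l_j\in L,\quad l_j^*\in L_w .
\]
Outside \(E_j\) we have \(l_j=-l_j^*\). For \(i\ne j\), Lemma~\ref{lem:conormal}(3) with \(S=E_j\) therefore gives
\[
   K_i\,\bigl(K_i+\C\,l_j|_{E_i}\bigr)=C|_{E_i}.
\]
This space is connected of dimension \(2c_i-1\), so \(l_j|_{E_i}\in K_i\) by Lemma~\ref{lem:kneser}. Moreover \(\sum_jl_j=k-\sum_jl_j^*\) lies in \(K\), which gives \(l_j|_{E_j}\in K_j\) as well. Hence \(l_j\) and \(l_j^*\) lie in \(\widehat K\). The vectors \(\one_{E_j}k\) span \(\widehat K\), so \eqref{eq:transverse} holds.

Let \(e_1\) and \(e_2\) be the codimensions of \(\widehat K\cap L\) and \(\widehat K\cap L_w\) in \(\widehat K\). By \eqref{eq:transverse}, we have \(2(e_1+e_2)=m-1\). Let \(\cA\) be the span of the vectors \(\one_{E_i}\). Since \(\cA x\) and \(\cA x'\) lie in \(\widehat K\),
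\[
   \dim(\cA\cap x^{-1}A_z)\ge m-2e_1,\qquad\dim(\cA\cap y^{-1}L^\perp)\ge m-e_2 .
\]
As \(y\) is general in \(L^\perp\), the second bound also holds for the vector \(y'\) of \eqref{eq:Iiota}. Thus
\[
   1=\iota\ge m-2e_1-e_2=1+e_2 .
\]
So \(e_2=0\), and \(\one_{E_1}y\in L^\perp\) for general \(y\in L^\perp\). This contradicts the connectedness of \(M\).
\end{proof}

\begin{lemma}\label{lem:MDS}
The matroid of \(C\) is the uniform matroid \(U_{2c-1,n}\), and \(n\ge2c\).
\end{lemma}

\begin{proof}
Say that \(S\) \emph{spans} if \(\dim K|_S=c\). Let \(S\) be maximal among the rigid sets that do not span. We will show that \(|S|=1\).

Put \(S'=E\setminus S\), \(J=K^S\) and \(\kappa=\dim J\ge1\). By (R2), the set \(S\) is a flat of \(K\), so no coordinate in \(S'\) vanishes identically on \(J\). Rigidity gives \(\dim C^S=2\kappa\). By Lemma~\ref{lem:conormal}(1), we have \(J\cap z^{-1}J=0\), and therefore
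\begin{equation}\label{eq:CS}
   C^S=xJ+x'J .
\end{equation}

We first check that \(C^S\) is connected. Let \(P\) be one of its components, and let \(\rho\) be the rank function of \(C\). Suppose that some component \(P'\) of \(C|_{S\cup P}\) is contained in \(P\). By submodularity,
\[
\begin{aligned}
   \rho(P')+\rho(E\setminus P')
   &\le\rho(P')+\rho\bigl((S\cup P)\setminus P'\bigr)+\rho(E\setminus P)-\rho(S)\\
   &=\rho(S\cup P)+\rho(E\setminus P)-\rho(S)=\rho(E).
\end{aligned}
\]
This contradicts Lemma~\ref{lem:connected}. So every component of \(C|_{S\cup P}\) meets \(S\), and \(S\cup P\) is rigid by (R1) and (R3). By maximality it spans, so \(\rho(S\cup P)=2c-1\). The matroid of \(C^S\) has no loops, by \eqref{eq:CS}, and hence \(P=S'\).

Now let \(K'=L|_{S'}\cap L_w|_{S'}\), which contains \(K|_{S'}\). Lemma~\ref{lem:conormal}(3) and \eqref{eq:CS} give \(JK'=C^S\). By Lemma~\ref{lem:kneser}, it follows that \(\dim K'\le\kappa+1\). On the other hand, the orthogonal complement of \(L|_{S'}+L_w|_{S'}\) in \(\C^{S'}\) is \((L^\perp)^S\cap(wL)^S=wJ\). Thus
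\[
   \dim K'=\rk(S')+\rk^*(S')-(|S'|-\kappa)=\lambda(S)+\kappa ,
\]
and so \(\lambda(S)\le1\). Since \(|S'|\ge2\kappa\ge2\) and \(M\) is \(3\)-connected, we conclude that \(|S|=1\).

Every circuit of \(C\) has at least two elements and is rigid by (R3). It therefore spans, and has rank \(2c-1\) in \(C\). Hence the matroid of \(C\) is uniform. Finally, \(n\ge2c\) because \(w\in C^\perp\).
\end{proof}

\subsection{Rational normal curves}

For \(\tau\in V\) with pairwise distinct coordinates, let \(\Pol_j\) be the span of \(\one,\tau,\ldots,\tau^j\). The following lemma is a form of Castelnuovo's lemma; compare \cite{MZ}.

\begin{lemma}\label{lem:RNC}
If \(c\ge3\) and \(n\ge2c+1\), then \(K=a\Pol_{c-1}\) for some such \(\tau\) and some \(a\in V^\circ\).
\end{lemma}

\begin{proof}
Equivalently, the coordinate functionals define \(n\) distinct points of a rational normal curve in \(\PP(K^\vee)\). Such a curve is determined by any \(c+2\) of its points, and \(2c\ge c+2\). So it is enough to treat each subset \(E'\) of size \(2c+1\).

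By Lemma~\ref{lem:MDS} and \eqref{eq:count}, the space \(K_0=K|_{E'}\) has dimension \(c\). It contains no vector supported on a single coordinate, since the square of such a vector would lie in \(C|_{E'}\). The space \((C|_{E'})^\perp\) realizes \(U_{2,2c+1}\). It therefore has a basis \(v,\tau v\), where \(v\) has no zero coordinate and \(\tau\) has distinct coordinates. Then \(v(K_0+\tau K_0)\subseteq K_0^\perp\), so
\[
   \dim(K_0+\tau K_0)\le c+1 .
\]
Hence each of the successive conditions \(\tau a\in K_0,\ldots,\tau^{c-1}a\in K_0\) on \(a\in K_0\) has codimension at most one, and some \(a\ne0\) satisfies all of them. The vectors \(a,\tau a,\ldots,\tau^{c-1}a\) are independent. Otherwise they would span a \(\tau\)-stable subspace, which would contain a coordinate vector. So they form a basis of \(K_0\), and \(a\) has no zero coordinate because \(x\) has none.
\end{proof}

\begin{lemma}\label{lem:hankel}
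If \(c\ge3\) and \(n\ge2c+1\), then \(M\) is uniform.
\end{lemma}

\begin{proof}
Write \(K=a\Pol_{c-1}\), and let \(b_e=\prod_{e'\ne e}(\tau_e-\tau_{e'})^{-1}\). Lagrange interpolation gives \(\Pol_j^\perp=b\Pol_{n-2-j}\). With \(N=n-c-1\), we thus have
\[
   K^\perp=a^{-1}b\Pol_N,\qquad C^\perp=a^{-2}b\Pol_{n-2c}.
\]
The form \(q_w\) is nondegenerate on \(L/K\). Its inverse is a form on \((L/K)^\vee=K^\perp/L^\perp\). We regard it as a symmetric form \(G\) on \(K^\perp\) with radical \(L^\perp\).

Let \(\dot w\in C^\perp=T_w\Xi\), and choose an arc \(w+s\dot w+s^2\ddot w+\cdots\) in \(\Xi\). Along this arc the configuration form has rank \(r-c\), so its Schur complement on \(K\) vanishes. The coefficient of \(s^2\) gives
\[
   G(\dot wk,\dot wk')=\langle\ddot w,kk'\rangle\qquad(k,k'\in K).
\]
In particular, the left side depends only on \(\dot w\) and the product \(kk'\).

Identify \(K^\perp\) with the space of polynomials of degree at most \(N\). Every polynomial \(p\) of degree at most \(N-2\) factors as \(p_1p_2\), with \(\deg p_1\le n-2c\) and \(\deg p_2\le c-3\). Take \(\dot w=a^{-2}bp_1\), and compare the pairs \((k,k')=(ap_2,a\tau^2p_2)\) and \((a\tau p_2,a\tau p_2)\). We obtain
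\[
   G(p,\tau^2p)=G(\tau p,\tau p).
\]
By polarization, the numbers \(G_{i,j}=G(\tau^i,\tau^j)\) satisfy
\[
   G_{i,j+2}+G_{i+2,j}=2G_{i+1,j+1}\qquad(0\le i,j\le N-2).
\]
Each antidiagonal of this matrix is therefore an arithmetic progression. By symmetry it is constant, so \(G\) is a square Hankel matrix.

By Sylvester's theorem on the apolar ideal of a binary form \cite[Theorem~1.44]{IK}, the kernel of such a matrix consists of the degree \(N\) multiples of a single binary form. Hence \(L^\perp=a'\Pol_{n-r-1}\) for some \(a'\in V\). Since \(M\) has no coloops, \(a'\) has no zero coordinate. So \(M^*\) is uniform, and so is \(M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The case \(c=2\) was treated above, so let \(c\ge3\). By Lemma~\ref{lem:MDS}, we have \(n\ge2c\). If \(n=2c\), then \(c\le\min(r,n-r)\) forces \(K=L=L_w\), which is case (2). Otherwise Lemma~\ref{lem:hankel} gives case (3).
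\end{proof}

\section{Log-concavity}\label{sec:logconcave}

Until Section~\ref{subsec:proof}, the matroid \(M\) is \(3\)-connected and not uniform, so \(3\le r\le n-3\). Such a matroid is not series-parallel, and hence \(g_1=\beta(M)\ge2\) by \cite{Brylawski}.

\subsection{The first inequality}

The coefficient \(g_1\) does not appear in Theorem~\ref{thm:cycle}. We bring it in by Castelnuovo's method of restricting to a hyperplane section.

\begin{proposition}\label{prop:first}
We have \(g_2>0\) and \(g_2^2\ge g_1g_3\).
\end{proposition}

\begin{proof}
The variety \(\PP(\cQ^\vee)\) over \(W\) is smooth of dimension \(n-2\). By \eqref{eq:sequence} and \eqref{eq:genus},
\[
   \sum_{m\ge0}\chi\bigl(\PP(\cQ^\vee),m\delta\bigr)s^m
   =\sum_{m\ge0}\chi(W,\Sym^m\cQ)\,s^m
   =\sum_{k=0}^d\frac{(-1)^kg_{k+1}}{(1-s)^{n-1-k}} .
\]
In particular, \(\delta^{n-2}=g_1>0\). Let \(X_2\supset X_1\) be the surface and the curve cut out by general hyperplanes of \(\PP(V)\). They are smooth and irreducible by Bertini's theorem. Taking differences of the Hilbert polynomial gives
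\[
   \deg_{X_1}\delta=g_1,\qquad\chi(X_1,-\delta)=-g_2,\qquad\chi(X_2,-\delta)=g_3 .
\]
If \(\gamma\) is the genus of \(X_1\), then \(g_2=g_1+\gamma-1>0\).

Let \(\pi:X_1\to\PP^1\) be the map given by a general pencil of hyperplanes, and write \(\pi_*\OO=\bigoplus_i\OO(-a_i)\) with \(a_i\ge0\). Then \(\sum_ia_i=g_2\), and Serre duality gives
\[
   h^0\bigl(X_1,\omega_{X_1}(-m\delta)\bigr)=\sum_i\max(a_i-m-1,0).
\]
If \(a_i\ge2\), this number is positive for \(m=a_i-2\). Hence \((a_i-2)g_1\le2\gamma-2\), that is, \(a_i\le2g_2/g_1\).

On the surface, \(g_3=\chi(\omega_{X_2}(\delta))\) and \(h^2(\omega_{X_2}(\delta))=0\). The bundle \(\omega_{X_2}((1-m)\delta)\) restricts to \(\omega_{X_1}(-m\delta)\), and it has no sections for large \(m\). Therefore
\[
   g_3\le h^0\bigl(\omega_{X_2}(\delta)\bigr)
   \le\sum_{m\ge0}h^0\bigl(\omega_{X_1}(-m\delta)\bigr)
   =\sum_i\binom{a_i}2\le\frac{g_2}{g_1}\sum_ia_i=\frac{g_2^2}{g_1}.\qedhere
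\]
\end{proof}

\subsection{Realizations that are not self-dual}

Call \(L\) \emph{self-dual} if \(wL=L^\perp\) for some \(w\in V^\circ\). Multiplying \(L\) by a square root of \(w\) shows that this happens exactly when some rescaling of the coordinates makes \(L=L^\perp\).

\begin{corollary}\label{cor:irreducible}
Suppose that \(L\) is not self-dual. Then there are an irreducible subvariety \(Y\subseteq\PP(V/\C\one)\times\PP(V)\) of dimension \(n-3\) and an integer \(m>0\) such that
\[
   g_{k+1}=m\int_Y\eta^{k-1}\delta^{n-2-k}\qquad(1\le k\le d).
\]
In particular, \(g_2,\ldots,g_r\) is nonnegative and log-concave with no internal zeros.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:classification}, there is at most one essential component. Since \(g_2>0\), Theorem~\ref{thm:cycle} shows that \(Z\) has a visible component \(Y_1\), and that all visible components have the same intersection numbers. Take \(Y=f(Y_1)\).
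\end{proof}

\subsection{Self-dual realizations}

Now suppose that \(L=L^\perp\), so \(n=2r\). By Lemma~\ref{lem:conormal}(2), an essential component of the second type in Theorem~\ref{thm:classification} has \(w\in(LL)^\perp=\C\one\). Its fiber over \(y\) therefore lies over the single point \(x_0=[y]\in U\), where the Hessian \eqref{eq:hessian} vanishes. We remove this component by a blow-up.

Let \(\widetilde\cX=\cX\times_W\operatorname{Bl}_{x_0}W\), and let \(\varepsilon\) be the class of the exceptional divisor
\[
   D=\PP(\cT_{x_0})\times\PP(\cT_{x_0})\times\PP(\cQ^\vee_{x_0})\simeq\PP^{d-1}\times\PP^{d-1}\times\PP^{n-r-1}.
\]
The three hyperplane classes on \(D\) are \(\xi=-\varepsilon|_D\), \(\eta\) and \(\delta\). Our section of \(\cE\) lifts to a section of \(\cE(-D)\), whose zero scheme we denote by \(\widetilde Z\).

\begin{lemma}\label{lem:proper}
We have \(\dim(\widetilde Z\cap D)\le n-4\).
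\end{lemma}

\begin{proof}
Differentiate \(\langle yx'/x,l\rangle\) at \(x=y\) in the direction \(vy\), where \(v\in\cS_{x_0}\). The result shows that
\[
   \widetilde Z\cap D=\{([v],[z]):vy\in A_z\}\times\PP^{n-r-1}.
\]
We must show that the first factor has dimension at most \(d-2\).

Let \(\Gamma\) be a component of \(\{(y,z,v):y\in A_z^\circ,\ vy\in A_z\}\) that dominates \(L\). Let \(X\) be the closure of its projection to the \(z\)-coordinate, and put \(A=A_z=B_z\) for general \(z\in X\). Differentiating the relation \(zl\in L\), for \(l\in A\), and pairing with \(B_z\) gives \(T_zX\subseteq(AA)^\perp\).

The space \(AA\) is connected. Indeed, its separators do not depend on the general point \(z\). If \(S\) is one of them, then \(\one_Sy^2\in AA\subseteq\one^\perp\) for general \(y\in L\). By polarization \(\one_SL\subseteq L^\perp=L\), so \(S\) is \(\emptyset\) or \(E\).

Lemma~\ref{lem:kneser} now gives \(\dim X\le n-2\dim A+1\), so \(\dim\Gamma\le n+1\). The fiber of \(\Gamma\) over the generic point \(y\) has dimension at most \(r+1\). Dividing by the affine transformations of \(z\) and of \(v\) leaves at most \(r-3=d-2\).
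\end{proof}

\begin{proposition}\label{prop:selfdual}
If \(L\) is self-dual, then \(g_2,\ldots,g_r\) is nonnegative and log-concave with no internal zeros.
\end{proposition}

\begin{proof}
Nonnegativity follows from Theorem~\ref{thm:cycle}, and there is nothing more to prove when \(r=3\). Assume that \(r\ge4\).

On \(D\) we have \(\cE\simeq\OO(\eta)^{\oplus d}\). Expanding \(c_d(\cE(-D))\) in powers of \(\varepsilon\) and using Lemma~\ref{lem:virtual}, we find
\begin{equation}\label{eq:blown}
   \int_{\widetilde\cX}c_d(\cE(-D))\,\eta^{k-1}\delta^{n-2-k}=
   \begin{cases}g_{k+1},&1\le k<d,\\ g_r-1,&k=d.\end{cases}
\end{equation}
Every component of \(\widetilde Z\) has dimension at least \(n-3\). By Lemma~\ref{lem:proper}, none lies in \(D\), and those that meet \(D\) have dimension exactly \(n-3\). Let \(\mathsf Y\) be the sum, with multiplicities, of the components whose image under \(f\) has dimension at least \(n-3\). These are the strict transforms of the visible components of \(Z\) that do not lie over \(x_0\). By Theorem~\ref{thm:classification} they all come from one essential component, so they are conjugate over \(\Bbbk(y)\). Their intersection numbers with \(\eta\), \(\delta\) and \(\varepsilon\) therefore agree.

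As in Theorem~\ref{thm:cycle}, the numbers \eqref{eq:blown} are multidegrees of \(\mathsf Y\). Hence the sequence
\[
   g_2,\ \ldots,\ g_{r-1},\ g_r-1
\]
is log-concave with no internal zeros. It remains to show that \(g_{r-1}>0\) and \(g_{r-1}^2\ge g_{r-2}g_r\).

Put \(\sigma=\eta^{d-3}\delta^{n-r-1}\). The components of \(\widetilde Z\) that meet \(D\), counted with multiplicity, cut out effective cycles on \(D\) with total class \((\xi+\eta)^d\). Summed over these components, the degrees of \(\varepsilon\eta\sigma\) and \(-\varepsilon^2\sigma\) are thus \(d\) and \(\binom d2\), and every summand is nonnegative.

We claim that a component \(Y\) with \(\int_Y\varepsilon\eta\sigma>0\) occurs in \(\mathsf Y\). The equations of \(\widetilde Z\) do not involve \(u\), so \(Y\) is a \(\PP^{n-r-1}\)-bundle over a variety \(Y'\) of dimension \(d-1\). Cut \(Y'\) by \(d-2\) general members of \(|\eta|\). The resulting curve meets the exceptional divisor in a nonempty finite set, so its image in \(W\) contains a curve through \(x_0\in U\). Consequently
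\[
   \int_Y\delta\eta\sigma=\int_{Y'}c_1(\cQ)\,\eta^{d-2}>0 .
\]
This proves the claim, and it shows that \(g_{r-1}>0\).

On \(\mathsf Y\) we now have the degrees
\[
   \delta^2\sigma=g_{r-2},\quad\delta\eta\sigma=g_{r-1},\quad\eta^2\sigma=g_r-1,\quad
   \varepsilon\delta\sigma=0,\quad\varepsilon\eta\sigma=d,\quad\varepsilon^2\sigma\ge-\tbinom d2 .
\]
For \(\theta=\eta+\varepsilon/d\), this gives \(\delta\theta\sigma=g_{r-1}\) and
\[
   \theta^2\sigma\ge(g_r-1)+2-\tfrac12>g_r .
\]
Inequality \eqref{eq:hodge}, applied to one component of \(\mathsf Y\), yields \(g_{r-1}^2\ge g_{r-2}g_r\).
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{theorem}\label{thm:main}
Let \(M\) be a matroid without loops or coloops that is realizable over a field of characteristic zero. Then the coefficients of \(g_M\) form a nonnegative log-concave sequence with no internal zeros.
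\end{theorem}

\begin{proof}
By the Nullstellensatz, \(M\) is realizable over \(\overline\Q\subseteq\C\). We use induction on \(n\).

If \(M\) is uniform, then \eqref{eq:uniform} gives
\[
   \frac{g_{i+1}}{g_i}=\frac{r-i}{n-i-1}\cdot\frac{n-r-i}{i}\qquad(1\le i<\min(r,n-r)),
\]
and both factors are positive and nonincreasing in \(i\).

If \(M\) is not \(3\)-connected, then it is a direct sum or a \(2\)-sum of two smaller matroids without loops or coloops, each isomorphic to a minor of \(M\) \cite{Oxley}. Polynomials whose coefficients are nonnegative and log-concave with no internal zeros are closed under multiplication. So the claim follows from \eqref{eq:sums}.

Finally, let \(M\) be \(3\)-connected and not uniform. Corollary~\ref{cor:irreducible} and Proposition~\ref{prop:selfdual} give the claim for \(g_2,\ldots,g_r\). Proposition~\ref{prop:first} extends it to \(g_1,\ldots,g_r\).
\end{proof}

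\subsection{A consequence for matroid subdivisions}

\begin{corollary}\label{cor:subdivision}
Let \(M\) be a connected matroid on \(n\ge2\) elements that is realizable in characteristic zero. Suppose that its base polytope is subdivided into base polytopes of series-parallel matroids. Let \(f_i\) be the number of faces of dimension \(n-i\) that are not contained in the boundary. Then the sequence \((f_i)\) is log-concave.
\end{corollary}

\begin{proof}
By \cite{Spe09,FS12}, the polynomial \(g_M\) is the sum of the \(g\)-polynomials of the interior faces. An interior face of dimension \(n-i\) is a direct sum of \(i\) series-parallel matroids, so it contributes \(t^i\). Hence \(f_i=g_i\).
\end{proof}

\begin{remark}
The inequalities of Theorem~\ref{thm:main} cannot be strengthened to ultra-log-concavity of the coefficients of \(g_M(t)/t\). For \(K_4\), the normalized sequence is \(2,1,1\).
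\end{remark}

\begin{remark}
Formula \eqref{eq:chern} holds in the Chow ring of any connected matroid, but the section \(H_y\) depends on a realization. Characteristic zero enters through generic smoothness in Corollary~\ref{cor:interior}, the polarization and arithmetic progression arguments in Lemmas~\ref{lem:hankel} and~\ref{lem:proper}, and Bertini's theorem in Proposition~\ref{prop:first}. We do not know whether Theorem~\ref{thm:main} holds for all matroids.
\end{remark}

\end{document}
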